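\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,array,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HN}{\mathsf{HN}}
\newcommand{\SpSh}{\mathsf{SparseShift}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\spar}{\operatorname{sp}}
\newcommand{\veca}{\mathbf{a}}
\newcommand{\vecb}{\mathbf{b}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\title{On Hardness of Sparsifying Polynomials by Shifts: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vector $\veca\in R^n$ sparsifies a polynomial $P\in R[x_1,\ldots,x_n]$ if $P(X+\veca)$ has fewer monomials than $P(X)$. Chillara, Grichener and Shpilka (STACS 2023) proved that, over an integral domain that is not a field, deciding whether such a vector exists is at least as hard as deciding whether a system of polynomial equations is solvable. Bl\"aser, Dutta and Jindal (2025) obtained the same conclusion over infinite fields by a more involved reduction. We give two short, self-contained arguments.
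\begin{enumerate}
\item We reprove the theorem of Chillara, Grichener and Shpilka. We encode the input by equations whose non-constant monomials are the same after every shift. Counting monomials then amounts to counting violated equations, and both directions of the reduction follow from one identity.
\item A second count needs no non-invertible element, only a list of distinct ring elements. It treats non-fields, infinite fields and finite fields together.
\end{enumerate}
\end{abstract}

\section{Introduction}

How hard is it to tell whether a polynomial over a ring $R$\footnote{Throughout, $R$ is a fixed integral domain.} can be written with fewer monomials by moving the origin? This paper gives a short proof that the question is at least as hard as solving polynomial equations over $R$.

A polynomial can be handed to an algorithm as the list of all its coefficients (the \emph{dense} representation), as the list of its non-zero terms (the \emph{sparse} representation), or as an \emph{arithmetic circuit}. These are the three \emph{white-box} representations, and the following problems make sense in each of them.

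\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|m{14.5cm}|}
\hline
{\large Sparsifying shift ($\SpSh_R$):}\\
\hline
The input is $P\in R[x_1,\ldots,x_n]$. Does $P(X+\veca)$ have strictly fewer monomials than $P(X)$ for some $\veca\in R^n$?\\
\hline
\end{tabular}

\medskip
\begin{tabular}{|m{14.5cm}|}
\hline
{\large Hilbert's Nullstellensatz ($\HN_R$):}\\
\hline
The input is a system $S=\{f_1=0,\ldots,f_r=0\}$ with $f_i\in R[z_1,\ldots,z_k]$. Does $S$ have a solution in $R^k$?\\
\hline
\end{tabular}
\end{center}

Algorithms for finding sparse shifts were developed by Grigoriev and Karpinski~\cite{GK93}, Lakshman and Saunders~\cite{LS96}, and Grigoriev and Lakshman~\cite{GL00}. In the multivariate case they take exponential time. The situation is better when the target polynomial is given. Dvir, Oliveira and Shpilka~\cite{DOS14} test in randomized polynomial time whether one low-degree circuit computes a shift of another, and Bl\"aser, Dutta, Dutta and Jindal~\cite{BDDJ26} do so deterministically for sparse polynomials over $\Q$. On the other hand, Baraskar, Dewan, Saha and Sinha~\cite{BDSS24} showed that it is $\NP$-hard to decide whether an invertible affine map achieves a given sparsity.

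For shifts, the basic hardness result is due to Chillara, Grichener and Shpilka. Our main purpose is to give a simpler proof of it.

\begin{theorem}[{\cite[Theorem 1]{CGS23}}]\label{thm:main}
If the integral domain $R$ is not a field, then $\HN_R$ reduces to $\SpSh_R$ in polynomial time, in each of the white-box representations.
\end{theorem}

The hard instances that we construct are multilinear and have degree at most $3$. Since $\HN_\Z$ is undecidable~\cite{Mat70}, we get the following.

\begin{corollary}
$\SpSh_\Z$ is undecidable, even for multilinear polynomials of degree at most $3$.
\end{corollary}

Let us compare the two proofs. The one in~\cite{CGS23} first passes to quadratic equations $g_i=0$ and eliminates the constant terms of all but $g_1$. To prevent cancellations, it then replaces every other $g_i$ by $\gamma g_i+x_0+\cdots+x_N$, where $\gamma$ is not invertible. These polynomials agree with $\gamma g_i$ only on a hyperplane. One must therefore show that shifts outside the hyperplane do not help, and then analyse the shifts inside it for each type of equation and each direction of the reduction. The restriction to the hyperplane is the delicate step, and it needs a small repair (Remark~\ref{rem:hyperplane}).

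We keep two ideas of~\cite{CGS23}: each equation is multiplied by a variable of its own, and $1+\gamma a$ is never zero. The new step is to express multiplication through the operation $x+x'+\gamma xx'$ when the equations are first written down. The polynomials whose monomials we count are then the equations themselves. There is no elimination step, no hyperplane and no normal form for shifts. For \emph{every} shift $\veca$ of the equations we get
\[
(\text{monomials after the shift})=(\text{monomials before})-1+(\text{equations violated by }\veca),
\]
and the theorem follows.

Bl\"aser, Dutta and Jindal~\cite{BDJ25} proved the analogue of Theorem~\ref{thm:main} for infinite fields. Their reduction has two stages, the first producing an instance with linear constraints on the shift and the second removing the constraints. It needs about $4n^4$ field elements for a system in $n$ variables. Our second argument has one stage and puts no lower bound on $|R|$. Say that $R$ is \emph{listable} if, given $h\le|R|$, one can write down $h$ distinct elements of $R$ in time polynomial in $h$.

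\begin{theorem}\label{thm:all}
For every listable integral domain $R$, whether or not it is a field, $\HN_R$ reduces to $\SpSh_R$ in polynomial time, in each of the white-box representations. For an arbitrary integral domain the same holds if the list of elements is supplied as advice.
\end{theorem}

Finite fields and domains of characteristic zero are listable. In the Blum--Shub--Smale model, so is every domain with a non-zero element that is not a root of unity, since the powers of that element are distinct. Thus advice can be needed there only for infinite algebraic extensions of $\F_p$, and in that model Theorem~\ref{thm:all} gives a second proof of Theorem~\ref{thm:main}. As $\HN_{\F_q}$ is $\NP$-hard, it also has the following consequence.

\begin{corollary}
$\SpSh_{\F_q}$ is $\NP$-hard for every fixed finite field $\F_q$.
\end{corollary}

We are not aware of an earlier proof of this case. The results of~\cite{CGS23} over finite fields concern a gap problem in which the target sparsity is part of the input, and in~\cite{BDJ25} the field has to grow with the instance.

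\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\ldots,n\}$, use bold letters for vectors, and let $\spar(g)$ be the number of monomials with a non-zero coefficient in $g$.

\paragraph{Input and output.}
In any of the three representations, the system $S$ can be turned in polynomial time into one circuit $\Phi$ whose output gates compute $f_1,\ldots,f_r$. (Exponents given in binary are handled by repeated squaring.) Each gate of $\Phi$ is a variable, a constant, or the sum or product of two earlier gates. We merge the leaves that carry the same variable. We also make the two children of each gate distinct, replacing one copy of a repeated child $u$ by a new gate $u+0$.

Both of our reductions are many-one. They output the list of terms of a polynomial of degree at most $3$, which can be converted to any of the three representations in polynomial time. They perform no arithmetic on the constants of $\Phi$ and only copy them. Hence they work both in the Blum--Shub--Smale model~\cite{BCSS98} and, when coefficients are encoded as strings, in the Turing model.

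\paragraph{Lists of polynomials.}
For a list $T=(g_1,\ldots,g_t)$ of polynomials in $R[X]$, let
\[
\sigma_T(\veca)=\sum_{i=1}^t\spar\bigl(g_i(X+\veca)\bigr)
\qquad\text{and}\qquad
P_T(X,W)=\sum_{i=1}^t w_i\,g_i(X),
\]
where $W=\{w_1,\ldots,w_t\}$ is a set of new variables.

\begin{lemma}\label{lem:list}
$P_T$ has a sparsifying shift if and only if $\sigma_T(\veca)<\sigma_T(\zero)$ for some $\veca$.
\end{lemma}

\begin{proof}
We have $P_T(X+\veca,W+\vecb)=\sum_i w_i\,g_i(X+\veca)+\sum_i b_i\,g_i(X+\veca)$. The first sum has exactly $\sigma_T(\veca)$ monomials, each containing a variable of $W$. The second sum is free of $W$ and vanishes for $\vecb=\zero$. So the least sparsity over all $\vecb$ is $\sigma_T(\veca)$, while $\spar(P_T)=\sigma_T(\zero)$.
\end{proof}

\section{Reducing $\HN_R$ to $\SpSh_R$ when $R$ is not a field}\label{sec:main}

Fix a non-zero, non-invertible $\gamma\in R$. Then $1+\gamma a\ne0$ for all $a\in R$, as otherwise $-a$ would be an inverse of $\gamma$.

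\subsection{Construction of the system $T$}

We use the standard encoding of a computation by one variable per gate (see~\cite{BCSS98}), with modified rules for constants and products. Let $X$ consist of a variable $e$, a variable $x_v$ for each gate $v$ of $\Phi$, and a variable $y_v$ for each product gate $v$. Let $T$ be the following list of polynomials.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|}
\hline
Once & $e-1$\\
For a gate $v$ labelled by a constant $c$ & $c\,e-x_v$\\
For a gate $v=u+u'$ & $x_u+x_{u'}-x_v$\\
For a gate $v=u\times u'$ & $y_v+x_u+x_{u'}+\gamma\,x_ux_{u'}$ \ and \ $y_v+x_u+x_{u'}+\gamma\,x_v$\\
In addition, for an output gate $v$ & $x_v$\\
\hline
\end{tabular}
\end{center}

\begin{lemma}\label{lem:equiv}
$S$ has a solution if and only if the polynomials in $T$ have a common zero over $R$.
\end{lemma}

\begin{proof}
The two polynomials of a product gate differ by $\gamma(x_ux_{u'}-x_v)$, and $y_v$ occurs nowhere else. Since $R$ is a domain and $\gamma\neq0$, some value of $y_v$ makes both vanish exactly when $x_v=x_ux_{u'}$. The first four rows therefore say that $e=1$ and that each $x_v$ is the value of gate $v$ on the input assigned to the variable leaves. The last row says that this input solves $S$.
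\end{proof}

\subsection{Sparsity of $T$ under shifts}

\begin{lemma}\label{lem:count}
For every $\veca\in R^{|X|}$,
\[
\sigma_T(\veca)=\sigma_T(\zero)-1+\#\{g\in T: g(\veca)\ne0\}.
\]
\end{lemma}

\begin{proof}
We claim that every $g\in T$ has the same non-constant monomials as $g(X+\veca)$. This is clear if $g$ has degree $1$. Otherwise $g=y_v+x_u+x_{u'}+\gamma x_ux_{u'}$ with $u\neq u'$. Writing $a_u,a_{u'}$ for the shifts of $x_u,x_{u'}$, we have
\[
g(X+\veca)=y_v+(1+\gamma a_{u'})\,x_u+(1+\gamma a_u)\,x_{u'}+\gamma\,x_ux_{u'}+g(\veca),
\]
and neither coefficient in parentheses is zero. This proves the claim.

The constant term of $g(X+\veca)$ is $g(\veca)$. Hence $\sigma_T(\veca)-\#\{g\in T:g(\veca)\ne0\}$ does not depend on $\veca$. Its value at $\zero$ is $\sigma_T(\zero)-1$, because $e-1$ is the only member of $T$ with a constant term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
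Map $S$ to $P_T$. This polynomial is multilinear, has degree at most $3$, and has $O(1)$ terms per gate of $\Phi$. By Lemmata~\ref{lem:list} and~\ref{lem:count}, it has a sparsifying shift if and only if some $\veca$ is a common zero of $T$. By Lemma~\ref{lem:equiv}, this happens if and only if $S$ has a solution.
\end{proof}

\begin{remark}\label{rem:hyperplane}
The polynomial used in~\cite{CGS23} is $w_1g_1+\sum_{i\ge2}w_i(\gamma g_i+\ell)$ with $\ell=x_0+\cdots+x_N$. In the July 2022 version, Lemma~10(2) is used to restrict attention to shifts with $\ell(\veca)=0$. However, a non-zero value of $\ell(\veca)$ can cancel all the $\gamma g_i(\veca)$ at once. For the unsolvable system $\{x-1=0,\ x=0\}$, the preprocessing there gives $g_1=z_1-1$ together with $z_1-x$, $z_2-x$ and $z_2$. Shifting $(x_0,x,z_1,z_2)$ by $(-\gamma-2,0,1,1)$ removes the monomial $w_1$ and creates none. One more summand $w\cdot\ell$, with $w$ a new variable, repairs that construction. The proof above has no such step.
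\end{remark}

\section{Hardness of $\SpSh_R$ for arbitrary integral domains}\label{sec:all}

In this section we prove Theorem~\ref{thm:all}, using nothing from Section~\ref{sec:main}. Over a field, a shift can cancel a linear term of a quadratic polynomial $q$. We therefore replace $q$ by a family $q+c\ell$, in which any given linear term can be cancelled for at most one value of $c$. The linear form $\ell$ is the one from~\cite{CGS23}. We also give an equation more weight by repeating it, as is done in~\cite{BDJ25}.

\subsection{Construction of the system $U$}

For the constant, sum, product and output gates of $\Phi$, respectively, take the quadratic forms
\[
e\,(c\,e-x_v),\qquad e\,(x_u+x_{u'}-x_v),\qquad x_ux_{u'}-e\,x_v,\qquad e\,x_v .
\]
Call them $q_1,\ldots,q_m$, and rename the variables $x_1,\ldots,x_n$ with $x_1=e$. At $e=1$ their vanishing says that the gates are evaluated correctly and that the outputs are zero. Thus $S$ has a solution if and only if $q_1,\ldots,q_m$ have a common zero with $x_1=1$.

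Let $x_0$ be a new variable and put $\ell=x_0+x_1+\cdots+x_n$. Let $K=\min\{mn+1,\,|R|-1\}\ge1$, and choose a set $C\subseteq R$ of $K+1$ elements that contains $0$. The list $U$ consists of
\[
K\text{ copies of }\ x_1-1,\qquad\text{and}\qquad q_i+c\,\ell\quad\text{for all }i\in[m],\ c\in C.
\]

\subsection{Sparsity of $U$ under shifts}

For $\veca\in R^{n+1}$, let $V(\veca)$ be the number of members of $U$, counted with repetition, that do not vanish at $\veca$. Note that $V(\zero)=K$.

\begin{lemma}\label{lem:count-all}
For every $\veca\in R^{n+1}$ there is an integer $D(\veca)$ with $0\le D(\veca)<K$ such that
\[
\sigma_U(\veca)=\sigma_U(\zero)-K+V(\veca)+D(\veca).
\]
\end{lemma}

\begin{proof}
The shift changes the number of constant terms from $K$ to $V(\veca)$. Since $q_i$ is a quadratic form,
\[
(q_i+c\ell)(X+\veca)=q_i(X)+c\,x_0+\sum_{j=1}^n\bigl(\partial_jq_i(\veca)+c\bigr)x_j+\bigl(q_i(\veca)+c\,\ell(\veca)\bigr).
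\]
So the only other coefficients that depend on $\veca$ are the $\partial_jq_i(\veca)+c$. For a fixed pair $(i,j)$, this coefficient vanishes for exactly one $c\in C$ if $-\partial_jq_i(\veca)\in C$, and for none otherwise. At $\veca=\zero$ every pair is of the first kind, as $\partial_jq_i(\zero)=0\in C$. The number of non-constant monomials therefore grows by
\[
D(\veca)=\#\{(i,j)\in[m]\times[n]: -\partial_jq_i(\veca)\notin C\}.
\]
If $K=mn+1$ then $D(\veca)\le mn<K$. Otherwise $C=R$ and $D(\veca)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Map $S$ to $P_U$, which has degree at most $3$ and polynomially many terms. By Lemmata~\ref{lem:list} and~\ref{lem:count-all}, it has a sparsifying shift if and only if $V(\veca)+D(\veca)<K$ for some $\veca$.

Suppose that $S$ has a solution. Take a common zero $(a_1,\ldots,a_n)$ of the $q_i$ with $a_1=1$, and choose $a_0$ so that $\ell(\veca)=0$. Then $V(\veca)=0$ and $D(\veca)<K$, as required.

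Suppose that $S$ has no solution, and let $\veca$ be arbitrary. If $a_1\ne1$, then all $K$ copies of $x_1-1$ are non-zero at $\veca$. If $a_1=1$, then $q_i(\veca)\ne0$ for some $i$. As $R$ is a domain, $q_i(\veca)+c\,\ell(\veca)$ then vanishes for at most one of the $K+1$ elements $c\in C$. In both cases $V(\veca)\ge K$, so $P_U$ has no sparsifying shift.
\end{proof}

\begin{thebibliography}{BCSS98}

\bibitem[BCSS98]{BCSS98}
L.~Blum, F.~Cucker, M.~Shub and S.~Smale.
\emph{Complexity and Real Computation}. Springer, 1998.

\bibitem[BDDJ26]{BDDJ26}
M.~Bl\"aser, P.~Dutta, S.~Dutta and G.~Jindal.
Deterministic shift equivalence testing for sparse polynomials. arXiv:2610.27168, 2026.

\bibitem[BDJ25]{BDJ25}
M.~Bl\"aser, S.~Dutta and G.~Jindal.
Problems from optimization and computational algebra equivalent to Hilbert's Nullstellensatz. arXiv:2510.19704, 2025.

\bibitem[BDSS24]{BDSS24}
O.~Baraskar, A.~Dewan, C.~Saha and P.~Sinha.
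NP-hardness of testing equivalence to sparse polynomials and to constant-support polynomials. In \emph{ICALP 2024}. arXiv:2410.12251.

\bibitem[CGS23]{CGS23}
S.~Chillara, C.~Grichener and A.~Shpilka.
On hardness of testing equivalence to sparse polynomials under shifts. In \emph{STACS 2023}, LIPIcs 254, article 22. Statement numbers refer to arXiv:2207.10588 (July 2022).

\bibitem[DOS14]{DOS14}
Z.~Dvir, R.~Oliveira and A.~Shpilka.
Testing equivalence of polynomials under shifts. In \emph{ICALP 2014}. arXiv:1401.3714.

\bibitem[GK93]{GK93}
D.~Grigoriev and M.~Karpinski.
A zero-test and an interpolation algorithm for the shifted sparse polynomials. In \emph{AAECC-10}, 1993.

\bibitem[GL00]{GL00}
D.~Grigoriev and Y.~N. Lakshman.
Algorithms for computing sparse shifts for multivariate polynomials. \emph{Appl. Algebra Engrg. Comm. Comput.} 11, 2000.

\bibitem[LS96]{LS96}
Y.~N. Lakshman and B.~D. Saunders.
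Sparse shifts for univariate polynomials. \emph{Appl. Algebra Engrg. Comm. Comput.} 7, 1996.

\bibitem[Mat70]{Mat70}
Yu.~V. Matiyasevich.
Enumerable sets are Diophantine. \emph{Dokl. Akad. Nauk SSSR} 191, 1970.

\end{thebibliography}

\end{document}
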